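\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Tetra}{\mathscr{T}etra}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\II}{\mathbb{I}}

\title{\sc The interchange map for tetramodules is the product in an
associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}{\parbox{4.5in}{{\sc Abstract.}
Let $A$ be a bialgebra over a field. B.~Shoikhet proved that the tensor and
cotensor products over $A$ make the category of $A$-tetramodules 2-fold
monoidal, with unit object $A$.

We give a short proof of this theorem. Finitely many tetramodules can be placed
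in one tensor algebra $T$. The cotensor square of $T$ is the equalizer of two
algebra maps, so it is a subalgebra of $T\otimes T$. The interchange map is the
product in this subalgebra, and the axioms of a 2-fold monoidal category
become elementary identities for this product.
}}
\end{center}
}

\bigskip

\section*{\sc Introduction}
This note contains a new proof of the main result of Shoikhet's paper
[Sh2, Theorem 2.6], which first appeared in [Sh1]. The result says that the
tetramodules (also called Hopf bimodules) over a bialgebra $A$ form a 2-fold
monoidal category in the sense of [BFSV]. We obtain the same two products and the
same interchange map as [Sh2], for every bialgebra over every field.

The first product is a quotient of $M\otimes_kN$, and the second is a subspace of
it. The interchange map should transpose the two middle factors in a product of
four tetramodules, and the difficulty is to show that this defines a map of
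tetramodules at all. In [Sh2] one introduces two auxiliary ``external'' products
and makes three computations in components. They show that the transposition
respects the actions and coactions, that it descends to the quotients, and that it
preserves the subspaces. The associativity axioms are then transferred from the
external products.

Sciandra and Simons [SS, Theorem 5.1] have recently extended the theorem to
bimonoids in suitable braided categories, again by constructing the interchange
map and verifying the axioms for it. One can also deduce the theorem by applying
the normalization of Garner and L\'opez Franco [GLF] to the duoidal category of
$A$-bicomodules (for which see [SS, Section 4]). Proved in full, this route
requires two duoidal structures: one on bicomodules, and then one on bimodule
objects among them.

We avoid these computations by placing all the tetramodules under consideration
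in one tensor algebra $T$. Their first products then lie in $T$, their second
products lie in $T\otimes T$, and the transposition of the middle factors is the
usual rule
$$(m\otimes n)(p\otimes q)=mp\otimes nq$$
for multiplication in $T\otimes T$. The three computations are replaced by one
observation: {\it the equalizer of two algebra maps is a subalgebra}. No auxiliary
2-fold monoidal structure is needed. The same device gives the facts which [Sh2]
leaves to the reader: that the two products are well defined and monoidal, and
that the interchange map obeys the unit conditions.

The two ingredients are classical. Lemma \ref{tensor} is a form of Nichols'
construction of the tensor bialgebra of a Hopf bimodule [N]. The cotensor product
of comodule algebras, used in Lemma \ref{cotensor}, is familiar from Hopf--Galois
theory, see e.g.\ [S]. Each is proved below in a few lines. What is new here, as
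far as we know, is the derivation of the theorem from them.

Section 1 lists the axioms to be proved. Section 2 contains the proof.

\section{\sc 2-fold monoidal categories}

\begin{defn}[{[BFSV]}]\label{twofold}
A {\it 2-fold monoidal category} is a category with two monoidal structures
$\otimes_1$, $\otimes_2$ having the same unit object $\II$, and with a natural
{\it interchange map}
$$
\eta_{M,N,P,Q}\colon (M\otimes_2N)\otimes_1(P\otimes_2Q)\to
(M\otimes_1P)\otimes_2(N\otimes_1Q),
$$
not necessarily invertible, subject to four axioms.
\begin{itemize}
\item[1.] Internal associativity: on
$(M\otimes_2N)\otimes_1(P\otimes_2Q)\otimes_1(U\otimes_2V)$,
$$
\eta_{M\otimes_1P,N\otimes_1Q,U,V}\circ(\eta_{M,N,P,Q}\otimes_1\id)=
\eta_{M,N,P\otimes_1U,Q\otimes_1V}\circ(\id\otimes_1\eta_{P,Q,U,V}).
$$
\item[2.] External associativity: on
$(M\otimes_2N\otimes_2U)\otimes_1(P\otimes_2Q\otimes_2V)$,
$$
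(\eta_{M,N,P,Q}\otimes_2\id)\circ\eta_{M\otimes_2N,U,P\otimes_2Q,V}=
(\id\otimes_2\eta_{N,U,Q,V})\circ\eta_{M,N\otimes_2U,P,Q\otimes_2V}.
$$
\item[3.] Internal unit conditions:
$\eta_{\II,\II,M,N}=\eta_{M,N,\II,\II}=\id_{M\otimes_2N}$.
\item[4.] External unit conditions:
$\eta_{\II,M,\II,N}=\eta_{M,\II,N,\II}=\id_{M\otimes_1N}$.
\end{itemize}
\end{defn}

As in [Sh2], our products are associative and unital up to canonical
isomorphisms (the {\it constraints}), and the axioms are read with these
isomorphisms inserted. We specify them below and account for them in the proof.

\section{\sc Tetramodules and their 2-fold monoidal structure}

\subsection{\sc Tetramodules}
Fix a field $k$, write $\otimes=\otimes_k$, and let $(A,\Delta,\varepsilon)$ be a
bialgebra over $k$. Algebras are associative. Algebras, their maps and their
modules are unital, and comodules are counital. A tensor product of algebras is
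multiplied factor by factor.

\begin{defn}
A {\it tetramodule} is an $A$-bimodule $M$ which is also an $A$-bicomodule, with
coactions $\Delta_\ell\colon M\to A\otimes M$ and $\Delta_r\colon M\to M\otimes A$
such that
\begin{equation}\label{tetra}
\Delta_\ell(amb)=\Delta(a)\Delta_\ell(m)\Delta(b),\qquad
\Delta_r(amb)=\Delta(a)\Delta_r(m)\Delta(b)
\end{equation}
for all $a,b\in A$ and $m\in M$. Tetramodules, with the maps preserving both
structures, form the category $\Tetra(A)$.
\end{defn}

We use two textbook facts. The first concerns only the algebra $A$, and the second
only the coalgebra $A$.

\smallskip

(A) Bimodules form a monoidal category under $\otimes_A$, with unit $A$. The
tensor algebra $T_A(L)=A\oplus L\oplus(L\otimes_AL)\oplus\cdots$ of a bimodule $L$
has the following universal property. An algebra map $f\colon A\to R$ and a linear
map $g\colon L\to R$ with $g(axb)=f(a)g(x)f(b)$ extend to a unique algebra map
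$T_A(L)\to R$ (see [N, Proposition 1.4.1]).

\smallskip

(C) Bicomodules form a monoidal category, with unit $A$, under the cotensor product
$$
X\ct Y=\{z\in X\otimes Y\mid(\Delta_r\otimes\id)(z)=(\id\otimes\Delta_\ell)(z)\}
$$
(see [T], or [SS, Section 2.1]). The coactions on $X\ct Y$ are the restrictions of
$\Delta_\ell\otimes\id$ and $\id\otimes\Delta_r$. The associativity constraint is
the equality of $(X\ct Y)\ct Z$ and $X\ct(Y\ct Z)$ as subspaces of
$X\otimes Y\otimes Z$: since $\otimes$ is exact, both are the intersection of
$(X\ct Y)\otimes Z$ with $X\otimes(Y\ct Z)$. The unit constraints are
$\Delta_\ell\colon X\to A\ct X$ and $\Delta_r\colon X\to X\ct A$, with inverses
$\varepsilon\otimes\id$ and $\id\otimes\varepsilon$.

\subsection{\sc Two constructions of algebras}

\begin{defn}
A {\it tetra-algebra} is an algebra $R$ together with an $A$-bicomodule structure
whose two coactions are algebra maps, and with a map $\iota\colon A\to R$ of
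algebras and of bicomodules. A map of tetra-algebras is a map of algebras and of
bicomodules which commutes with $\iota$.
\end{defn}

For instance, $A$ is a tetra-algebra, with $\iota=\id$. Every tetra-algebra is a
tetramodule for the actions $axb=\iota(a)x\iota(b)$: applying the coactions to this
product gives \eqref{tetra}. A map of tetra-algebras is then a map of tetramodules.

\begin{lemma}\label{tensor}
For any tetramodule $L$, the algebra $T=T_A(L)$ is a tetra-algebra containing $A$
and $L$ as sub-tetramodules, and $\iota$ is the inclusion of $A$.
\end{lemma}
\begin{proof}
By \eqref{tetra}, the universal property in (A) applies to $f=\Delta$ and
$g=\Delta_\ell$, regarded as maps to the algebra $A\otimes T$. It gives an algebra
map $\Delta_\ell\colon T\to A\otimes T$. In the same way we get
$\Delta_r\colon T\to T\otimes A$. Each bicomodule axiom is an equality of two
algebra maps defined on $T$, and it holds on $A$ and $L$, which generate $T$.
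\end{proof}

\begin{lemma}\label{cotensor}
Let $R$ and $S$ be tetra-algebras. Then $R\ct S$ is a subalgebra of $R\otimes S$,
and is a tetra-algebra with $\iota=(\iota_R\otimes\iota_S)\Delta$. On
tetra-algebras, the constraints in {\rm (C)} are maps of tetra-algebras.
\end{lemma}
\begin{proof}
The subspace $R\ct S$ is the equalizer of two algebra maps
$R\otimes S\to R\otimes A\otimes S$, so it is a subalgebra. Its coactions are
restrictions of algebra maps. The map $\iota$ is the composition
$A\to A\ct A\to R\ct S$ of two maps of algebras and of bicomodules.

The two bracketings of a triple cotensor product are the same subalgebra of the
triple tensor product, and they have the same $\iota$ because $\Delta$ is
coassociative. The unit constraints of $R$ are its coactions. They are algebra maps
by definition, and they commute with $\iota$ because $\iota_R$ is a map of
bicomodules.
\end{proof}

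Given tetramodules $M_1,\dots,M_n$, we call $T=T_A(M_1\oplus\dots\oplus M_n)$
{\it their tensor algebra}. Write $XY$ for the span of the products $xy$ with
$x\in X$, $y\in Y$. Then $T$ is the direct sum of the subspaces
$$
M_{i_1}\cdots M_{i_s}=M_{i_1}\otimes_A\dots\otimes_AM_{i_s},\qquad s\ge0,
$$
which we call {\it monomials}; the empty monomial is $A$. Each monomial is a
sub-tetramodule of $T$, since the coactions are multiplicative. For monomials $X$
and $Y$, the multiplication map $X\otimes_AY\to XY$ is bijective.

\subsection{\sc The 2-fold monoidal structure on $\Tetra(A)$}

\subsubsection{\sc The two tensor products}
Write $\Delta_\ell(m)=m_{(-1)}\otimes m_{(0)}$ and
$\Delta_r(m)=m_{(0)}\otimes m_{(1)}$. The following are the products of [Sh2].

\begin{defn}
For tetramodules $M$ and $N$, let $M\otimes_1N$ be the bimodule $M\otimes_AN$ with
the coactions
\begin{equation}\label{first}
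\begin{aligned}
\Delta_\ell(m\otimes_An)&=m_{(-1)}n_{(-1)}\otimes(m_{(0)}\otimes_An_{(0)}),\\
\Delta_r(m\otimes_An)&=(m_{(0)}\otimes_An_{(0)})\otimes m_{(1)}n_{(1)},
\end{aligned}
\end{equation}
and let $M\otimes_2N$ be the bicomodule $M\ct N$ with the actions
\begin{equation}\label{second}
azb=\Delta(a)\,z\,\Delta(b).
\end{equation}
\end{defn}

\begin{lemma}\label{products}
These formulas define tetramodules. Moreover:
\begin{itemize}
\item[\rm(i)] if $X,Y$ are sub-tetramodules of a tetra-algebra $R$, then
multiplication is a map of tetramodules $X\otimes_1Y\to R$;
\item[\rm(ii)] if $X\subset R$ and $Y\subset S$ are sub-tetramodules of
tetra-algebras, then $X\otimes_2Y$ is the sub-tetramodule
$(R\ct S)\cap(X\otimes Y)$ of $R\ct S$;
\item[\rm(iii)] with the constraints of {\rm(A)} and {\rm(C)} respectively,
$\otimes_1$ and $\otimes_2$ are monoidal structures on $\Tetra(A)$ with unit $A$.
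\end{itemize}
\end{lemma}
\begin{proof}
Let $T$ be the tensor algebra of tetramodules $M,N,P$.

The formulas \eqref{first} describe the coactions on the monomial
$MN=M\otimes_AN$ of $T$, so $M\otimes_1N$ is a tetramodule. In (i), multiplication
is a well-defined map of bimodules because $R$ is associative, and a map of
bicomodules because the coactions of $R$ are multiplicative.

In (ii), the intersection is the sub-bicomodule $X\ct Y$. It is stable under left
and right multiplication by $\iota(A)$, since both $R\ct S$ and $X\otimes Y$ are,
and these actions are \eqref{second}. Taking $R=S=T$, we see that $M\otimes_2N$ is
a tetramodule.

Both products are functorial, by \eqref{first} and \eqref{second}. For (iii) it is
enough to show that the constraints are maps of tetramodules, as their bijectivity,
naturality and coherence are contained in (A) and (C). The constraints of
$\otimes_1$ are
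$$
(M\otimes_1N)\otimes_1P\cong MNP\cong M\otimes_1(N\otimes_1P),\qquad
A\otimes_1M\cong M\cong M\otimes_1A,
$$
where each bijection is given by multiplication in $T$, so (i) applies. By (ii),
the constraints of $\otimes_2$ are restrictions to sub-tetramodules of
$$
(T\ct T)\ct T=T\ct(T\ct T),\qquad A\ct T\cong T\cong T\ct A,
$$
so Lemma \ref{cotensor} applies.
\end{proof}

\subsubsection{\sc The interchange map}
Let $T$ be the tensor algebra of four tetramodules $M,N,P,Q$. By
Lemma \ref{products}(ii), $M\otimes_2N$ and $P\otimes_2Q$ are sub-tetramodules of
the tetra-algebra $T\ct T$, and their product in it lies in
$$
(T\ct T)\cap(MP\otimes NQ)=(M\otimes_1P)\otimes_2(N\otimes_1Q).
$$
By Lemma \ref{products}(i), {\it multiplication in $T\ct T$ is therefore a map of
tetramodules}
$$
\eta_{M,N,P,Q}\colon (M\otimes_2N)\otimes_1(P\otimes_2Q)\to
(M\otimes_1P)\otimes_2(N\otimes_1Q).
$$
Written without reference to $T$, it is
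\begin{equation}\label{eta}
\Bigl(\sum_im_i\otimes n_i\Bigr)\otimes_A\Bigl(\sum_jp_j\otimes q_j\Bigr)\longmapsto
\sum_{i,j}(m_i\otimes_Ap_j)\otimes(n_i\otimes_Aq_j).
\end{equation}
This formula shows that $\eta$ is natural, and that it is the map of
[Sh2, Section 2.2.3].

\begin{theorem}[{Shoikhet, [Sh1], [Sh2]}]
Let $A$ be any bialgebra over a field. With the products $\otimes_1$, $\otimes_2$
and the interchange map \eqref{eta}, $\Tetra(A)$ is a 2-fold monoidal category
whose unit object is $A$.
\end{theorem}
\begin{proof}
Only the four axioms of Definition \ref{twofold} remain. Let $T$ be the tensor
algebra of $M,N,P,Q,U,V$. For monomials $X,Y$ of $T$, identify $X\otimes_1Y$ with
$XY$; this absorbs the constraints of $\otimes_1$ on monomials. Regard double and
triple $\otimes_2$-products of monomials as subspaces of $T\otimes T$ and
$T\otimes T\otimes T$; this absorbs the associativity constraint of $\otimes_2$.
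Whenever the four subscripts of $\eta$ are monomials, \eqref{eta} now reads
$$
\eta(x\otimes_Ay)=xy\quad\text{in }T\otimes T.
$$

1. {\it Internal associativity.} Let $x\in M\otimes_2N$, $y\in P\otimes_2Q$ and
$z\in U\otimes_2V$. The two sides send $x\otimes_Ay\otimes_Az$ to $(xy)z$ and to
$x(yz)$. These are equal in $T\otimes T$.

2. {\it External associativity.} Let $x\in M\otimes_2N\otimes_2U$ and
$y\in P\otimes_2Q\otimes_2V$. Write $x=\sum x_i\otimes u_i$ and
$y=\sum y_j\otimes v_j$, with $x_i\in M\otimes_2N$ and $y_j\in P\otimes_2Q$. By
\eqref{eta}, the left-hand side acts as
$$
x\otimes_Ay\longmapsto\sum_{i,j}(x_i\otimes_Ay_j)\otimes u_iv_j
\longmapsto\sum_{i,j}x_iy_j\otimes u_iv_j.
$$
The result is the product $xy$ in $(T\otimes T)\otimes T$. Splitting off the first
factor instead of the last, we find that the right-hand side gives the product
$xy$ in $T\otimes(T\otimes T)$. This is the same algebra.

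3. {\it Internal unit conditions.} The unit constraints identify
$x\in M\otimes_2N$ with $\Delta(1)\otimes_Ax$ in the source of $\eta_{A,A,M,N}$,
and with $x\otimes_A\Delta(1)$ in the source of $\eta_{M,N,A,A}$. So the conditions
read $\Delta(1)x=x=x\Delta(1)$. They hold because $\Delta(1)=1\otimes1$.

4. {\it External unit conditions.} The unit constraints identify
$mn\in MN=M\otimes_1N$ with $\Delta_\ell(m)\otimes_A\Delta_\ell(n)$ in the source
of $\eta_{A,M,A,N}$, and with $\Delta_\ell(mn)$ in its target. The same is true for
$\eta_{M,A,N,A}$ with $\Delta_r$ in place of $\Delta_\ell$. So the conditions read
$$
\Delta_\ell(m)\Delta_\ell(n)=\Delta_\ell(mn),\qquad
\Delta_r(m)\Delta_r(n)=\Delta_r(mn).
$$
They hold because the coactions of $T$ are algebra maps.
\end{proof}

\begin{remark}
Tetra-algebras are just the monoids in $(\Tetra(A),\otimes_1)$. In any 2-fold
monoidal category the $\otimes_1$-monoids form a monoidal category under
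$\otimes_2$ (see [AM, Chapter 6]), so Lemma \ref{cotensor} would ordinarily be a
corollary of the theorem. The proof above runs this implication backwards. The
corollary is immediate on its own, and on free monoids it already contains the
theorem, as its part multilinear in the generators.
\end{remark}

\begin{thebibliography}{BFSV}

\bibitem[AM]{AM} M.~Aguiar, S.~Mahajan, {\it Monoidal functors, species and Hopf
algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem[BFSV]{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl, R.~Vogt, Iterated
monoidal categories, {\it Adv. Math.} 176 (2003), 277--349.

\bibitem[GLF]{GLF} R.~Garner, I.~L\'opez Franco, Commutativity, {\it J. Pure Appl.
Algebra} 220 (2016), 1707--1751; arXiv:1507.08710.

\bibitem[N]{N} W.~D.~Nichols, Bialgebras of type one, {\it Comm. Algebra} 6 (1978),
1521--1552.

\bibitem[S]{S} P.~Schauenburg, Hopf bi-Galois extensions, {\it Comm. Algebra} 24
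(1996), 3797--3825.

\bibitem[SS]{SS} A.~Sciandra, L.~Simons, Braidings, duoidal categories and
pre-Cartier structures for bi(co)modules, arXiv:2609.28304.

\bibitem[Sh1]{Sh1} B.~Shoikhet, Hopf algebras, tetramodules, and $n$-fold monoidal
categories, arXiv:0907.3335.

\bibitem[Sh2]{Sh2} B.~Shoikhet, Tetramodules over a bialgebra form a 2-fold
monoidal category, arXiv:1202.1938.

\bibitem[T]{T} M.~Takeuchi, Morita theorems for categories of comodules,
{\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 629--644.

\end{thebibliography}

\end{document}
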